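# Sign retrieval from band-limited frames at the Landau rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaifari, Daubechies, Grohs and Thakur proved that a real, exponentially decaying function on $\mathbb R^d$ is determined up to sign by its unsigned convolutions with a band-limited frame, provided each convolution is sampled at twice the Nyquist rate in every direction. We show that this oversampling is unnecessary after an arbitrarily small random perturbation of the sampling points. It suffices that the density in each band exceed the measure of the part of that band not covered by earlier bands. The decay hypothesis is also weakened to the divergence of a logarithmic integral. The density constant and the decay condition are both optimal, and the perturbation cannot be omitted. For Meyer wavelets, the bound on the translation step improves from $3/16$ to the sharp threshold $3/4$.

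## 1. Introduction

### 1.1. The problem and previous results

Signals and filters are real-valued, and $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. A *filter bank* is a sequence $(\psi_n)_{n\ge0}$ of nonzero functions in $L^2(\mathbb R^d)$ such that each $\hat\psi_n$ is bounded and has compact support $F_n$. Given discrete sets $X_n$, we ask when

$$|f*\psi_n|=|h*\psi_n|\quad\text{on }X_n \tag{1}$$

for all $n$ forces $h=\pm f$.

The main theorem of Alaifari, Daubechies, Grohs and Thakur [1, Theorem 1] gives this conclusion for exponentially decaying $f$ and arbitrary $h\in L^2$. It assumes that the filters form a semi-discrete frame with "good Fourier-support overlap", and that each $X_n$ is a *sign-blind lattice*:

$$X_n=(M_n^{T})^{-1}\operatorname{diag}(2s_1,\dots,2s_d)^{-1}\mathbb Z^d,\qquad F_n\subset M_n[-\tfrac12,\tfrac12]^d,\quad s_i\ge1 .$$

Such a lattice has density at least $2^d|\operatorname{conv}F_n|$. For comparison, Landau's necessary density for stable sampling *with* signs is $|F_n|$ [15]. For Meyer wavelets the theorem requires a translation step $\alpha\le 3/16$ [1, Theorem 3].

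The factor $2$ goes back to Thakur [20]; see also [4]. It arises because the product $(g_1-g_2)(g_1+g_2)$ has spectrum in $F+F$ when $g_1,g_2$ have spectrum in $F$. One can combine this argument with the universal uniqueness sets of Olevskii–Ulanovskii [18], Matei–Meyer [17], or Bertolini–Florit-Simon–Liehr–Taylor [7]. This gives nonuniform sets of any density above $|F_n+F_n|$. However, $|F_n+F_n|\ge2^d|F_n|$, and for Meyer wavelets the resulting bound is again $3/16$.

Later work on wavelet sign retrieval went in other directions. Alaifari, Bartolucci and Wellershoff treated band-limited signals [2], and arbitrary signals measured with three particular wavelets that are not band-limited [3]. Führ and Getter [11] characterized retrievability from unsampled convolutions in terms of local retrievability and connectivity. To my knowledge, the sampling rate of [1] for general band-limited frames has not been improved beyond the product argument.

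### 1.2. New results

Put $\Omega_n=\{\hat\psi_n\ne0\}$. We may take this set symmetric and contained in $F_n$. Call the filter bank *connected* if the $\Omega_n$ cover $\mathbb R^d$ up to a null set and the graph joining $m$ to $n$ when $|\Omega_m\cap\Omega_n|>0$ is connected.

The hypotheses of [1], in the form used there (see [1, Remark 2]), imply connectedness. Connectedness is also necessary. Otherwise one can change $\hat f$ on an uncovered set, or flip its sign on one component.

Define

$$E_n=\Omega_n\setminus\bigcup_{m<n}\Omega_m,\qquad K_n=\operatorname{ess\,supp}\mathbf 1_{E_n}\subset F_n .$$

Any enumeration of the filters is allowed. If the $\Omega_n$ have boundaries of measure zero, then $\sum_{m\le n}|K_m|=|F_0\cup\dots\cup F_n|$, so each frequency is counted once.

Write $\tau_f(t)=\int_{|x|>t}|f|$. Let $\mathcal Q$ be the class of real $f\in L^1\cap L^2$ with

$$\int_1^\infty \log\frac1{\tau_f(t)}\,\frac{dt}{t^2}=+\infty. \tag{2}$$

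This class contains the exponentially decaying functions, and also those with the weaker decay given in [1, Remark 3].

Let $Q_N=[-N,N]^d$. The lower density of a uniformly discrete set $\Gamma$, for example a lattice, is

$$D(\Gamma)=\liminf_{N\to\infty}\frac{\#(\Gamma\cap Q_N)}{|Q_N|}.$$

A *random perturbation* of $\Gamma$ is a family $X=(x_\gamma)_{\gamma\in\Gamma}$ of independent random points such that, for some $R,C<\infty$ and $0<\beta<1$,

$$|x_\gamma-\gamma|\le R,\qquad x_\gamma\text{ has a probability density bounded by }C\exp(|\gamma|^\beta). \tag{3}$$

For example, $x_\gamma$ may be uniform in the ball of radius $re^{-\sqrt{|\gamma|}}$ about $\gamma$. Thus the total displacement $\sum|x_\gamma-\gamma|$ can be arbitrarily small.

**Theorem A.** *Let $(\psi_n)$ be a filter bank, and let $X_n$ be a random perturbation of a uniformly discrete set $\Gamma_n$. Almost surely, the following hold simultaneously for all real $f,h\in L^2(\mathbb R^d)$.*

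*(a) Suppose the bank is connected and*
$$D(\Gamma_n)>|K_n|\quad\text{for every }n.$$
*If $f\in\mathcal Q$ and (1) holds for all $n$, then $h=\pm f$.*

*(b) If (1) holds for an index $n$ with $D(\Gamma_n)>2|F_n|$, then $h*\psi_n=\pm f*\psi_n$. No decay is needed.*

*(c) If $|f|+|h|\in\mathcal Q$ and (1) holds for a single index $n$ with $D(\Gamma_n)>0$, then $h=\pm f$.*

*Part (a) remains true if any of the $X_n$ are replaced by unperturbed sign-blind lattices.*

Part (a) is the main result. It contains [1, Theorem 1] and lowers the required density from at least $2^d|\operatorname{conv}F_n|$ to anything above $|K_n|$. As in [1], no decay is assumed of the competitor $h$.

The gain can be unbounded even on the line. Take $\psi_n(x)=g(x)\cos 2\pi nx$, where $\hat g$ is continuous, even, positive on $(-1,1)$ and zero elsewhere. Then [1] requires density $4(n+1)$ in band $n$, whereas any density above $2$ suffices in Theorem A.

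To define Meyer wavelets, let $\nu$ be an increasing homeomorphism of $[0,1]$ with $\nu(t)+\nu(1-t)=1$. On $Y=\{\frac13\le|y|\le\frac23\}$ put $\vartheta(y)=\frac\pi2\nu(3|y|-1)$ and

$$\hat\phi(y)=\cos\vartheta(y),\qquad \hat\psi(y)=e^{i\pi y}\sin\vartheta(y),\qquad \hat\psi(2y)=e^{2\pi i y}\cos\vartheta(y).$$

Set $\hat\phi=1$ on $[-\frac13,\frac13]$, and let both transforms vanish at all remaining points. For $\alpha>0$ and real shifts $\mathbf t=(t_{j,k})_{j\ge-1,\,k\in\mathbb Z}$, let

$$\Phi(\alpha,\mathbf t)=\{\phi(\cdot-\alpha k-t_{-1,k})\}_{k}\cup\{2^{j/2}\psi(2^j\cdot-\alpha k-t_{j,k})\}_{j\ge0,\,k}.$$

We say that a system *does sign retrieval* if its unsigned coefficients determine every real exponentially decaying function, up to sign, among all real $L^2$ functions.

**Theorem B.** *(a) Let $0<\alpha<3/4$ and $r>0$. If the $t_{j,k}$ are independent and uniform on $\{|t|\le r2^{-j}e^{-\sqrt{|k|}}\}$, then $\Phi(\alpha,\mathbf t)$ almost surely does sign retrieval.*

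*(b) Let $3/4<\alpha\le1$. There is $r>0$ such that no system $\Phi(\alpha,\mathbf t)$ with $\sup|t_{j,k}|\le r$ does sign retrieval.*

The next theorem shows that the density constants, the decay condition and the perturbation in Theorem A are all needed.

**Theorem C.** *Let $d\ge1$ and $\varepsilon>0$. In each case below there are a filter bank satisfying the frame and overlap hypotheses of [1], with $F_0=K_0$ a cube, and a lattice $\Gamma$ of the stated density, with the following property. For the stated sets $X$, there are real $f,h\in L^2$ with*

$$h\ne\pm f,\qquad |h*\psi_0|=|f*\psi_0|\ \text{ on }X,\qquad h*\psi_n\equiv f*\psi_n\quad(n\ge1).$$

*(a) $D(\Gamma)>(1-\varepsilon)|F_0|$, $X$ is any sufficiently small perturbation of $\Gamma$, and $f$ is a Gaussian.*

*(b) $D(\Gamma)>(2-\varepsilon)|F_0|$, $X$ is any sufficiently small perturbation of $\Gamma$, and $\tau_f+\tau_h\le e^{-\omega}$. Here $\omega\ge0$ is any prescribed nondecreasing function with $\int_1^\infty\omega(t)t^{-2}dt<\infty$.*

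*(c) $D(\Gamma)>(2^d-\varepsilon)|F_0|$, $X=\Gamma$, and $f$ is a Gaussian.*

Optimality here refers to statements valid for all filter banks and all lattices of a given density. Specially designed uniqueness sets can be sparser, for special spectra [14] or when $d\ge2$ [19]. I do not settle the endpoint $\alpha=3/4$, or the unperturbed Meyer system for $3/16<\alpha\le3/4$.

### 1.3. Method

Instead of estimating the spectrum of a product, we count the degrees of freedom of its two factors jointly on a large cube. A function in $\mathcal Q$ contributes a negligible number per unit volume. The unknown part of the competitor contributes $|K_n|$.

Finite-dimensional approximation combined with random points appears in Bass–Gröchenig [6]. De Dios Pont, Greilhuber, Liehr and Taylor [10] use it, with Remez and VC inequalities, for STFT phase retrieval. Randomly perturbed lattices are used for Gabor phase retrieval in [12]. To obtain the exact constant, we make the problem convex and use the Helly-type argument of Calafiore and Campi [8].

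## 2. Four lemmas

For compact $K$, let $\mathcal B(K)$ be the space of real bounded continuous functions with spectrum in $K$. Write $\mathcal B_\sigma$ when $K=\{|\xi|\le\sigma/2\pi\}$. Each $u\in\mathcal B_\sigma$ is entire and satisfies the standard estimates

$$|u(z)|\le\|u\|_\infty e^{\sigma|\operatorname{Im}z|},\qquad \|(y\cdot\nabla)^ku\|_\infty\le(\sigma|y|)^k\|u\|_\infty .$$

From now on, **$N$ runs over the powers of $2$**. Constants $C,c>0$ do not depend on $N$. We write $B(a,r)$ for a closed ball in $\mathbb R^d$.

**Lemma 1.** *Let $0\ne u\in\mathcal B_\sigma$ and $a_u(N)=|Q_N|^{-1}\int_{Q_N}\log^+(1/|u|)$. Then $\sum_N a_u(N)/N<\infty$.*

*Proof.* We may assume $\|u\|_\infty\le1$. Choose $x_0$ with $u(x_0)\ne0$. Then choose $y>0$ so small that $|u(x_0+iy\theta)|\ge|u(x_0)|/2$ for all real unit vectors $\theta$.

The function $e^{i\sigma z}u(x_0+z\theta)$ is bounded and analytic in the upper half-plane. The Poisson inequality at $z=iy$ gives

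$$\frac y\pi\int_{\mathbb R}\frac{\log(1/|u(x_0+t\theta)|)}{t^2+y^2}\,dt\le\sigma y+\log\frac2{|u(x_0)|}.$$

Integrating in $\theta$ yields $\int\log(1/|u(x)|)(1+|x|)^{-d-1}dx<\infty$. The lemma follows because $\sum_{N:\,x\in Q_N}N^{-d-1}\le C(1+|x|)^{-d-1}$. ∎

**Lemma 2.** *Fix $\sigma,A,\rho>0$, and put $M=(\log N)^2$. For large $N$ and every $p\in\mathcal B_\sigma$ with $\|p\|_\infty\le A$, the set of $x\in Q_N$ satisfying*

$$|p(x)|\ge e^{-N},\qquad \sup_{\zeta\in\mathbb C^d,\ |\zeta|\le\rho}|p(x+\zeta)|>e^M|p(x)|$$

*has measure at most $C|Q_N|/\log N$, where $C=C(d,\sigma,A,\rho)$.*

*Proof.* Let $P$ be the Taylor polynomial of $p$ at $0$ of degree $L$. Cauchy's estimate for $t\mapsto p(tz)$ on $|t|\le2$ gives

$$|p(z)-P(z)|\le Ae^{4\sigma\sqrt d N}2^{-L}\qquad(|z|\le2\sqrt dN).$$

Choose $L\le CN$ so that this is at most $e^{-N}/2$. If $P\equiv0$, the set in question is empty. Otherwise, at each of its points,

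$$H(x):=\sup_{|\zeta|\le\rho}\log^+\left|\frac{P(x+\zeta)}{P(x)}\right|>M-1.$$

Indeed, $H(x)\le M-1$ would give $|p(x+\zeta)|\le(\frac32e^{M-1}+\frac12)|p(x)|\le e^M|p(x)|$. By Markov's inequality, it therefore suffices to prove

$$\int_{Q_N}H\le C|Q_N|\log N. \tag{4}$$

Let $q\not\equiv0$ be a polynomial in one variable of degree at most $L$, with roots $z_j$. For complex $|w|\le2\rho$,

$$\int_{-N}^N\log^+\left|\frac{q(t+w)}{q(t)}\right|dt\le\sum_j\int_{-N}^N\log\Big(1+\frac{2\rho}{|t-z_j|}\Big)dt\le CL\log N .$$

Now pass from $x$ to $x+\zeta$ one coordinate at a time. At each step, apply this estimate in that coordinate; the polynomial involved is nonzero for almost all values of the other coordinates. We obtain

$$\int_{Q_N}\log^+\left|\frac{P(x+\zeta)}{P(x)}\right|dx\le C|Q_N|\log N\qquad(|\zeta|\le2\rho).$$

For fixed $x$ with $P(x)\neq0$, the integrand is nonnegative and subharmonic in $\zeta$. Hence $H(x)$ is at most $4^d$ times its mean over $|\zeta|\le2\rho$. Fubini's theorem gives (4). ∎

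**Lemma 3.** *Let $p$ be entire, $a\in\mathbb R^d$, $p(a)\ne0$ and $M>0$. Suppose $|p(a+\zeta)|\le e^M|p(a)|$ for complex $|\zeta|\le6\rho$. Then, for $\lambda\ge2$,*

$$\big|\{x\in B(a,\rho):|p(x)|<e^{-\lambda M}|p(a)|\}\big|\le C_d\,\rho^de^{-\lambda}.$$

*Proof.* We use Cartan's minimum modulus theorem [16, Chapter I, Theorem 11]. If $g$ is holomorphic with $|g|\le e^M$ on $|z|\le2e\rho$, and $g(0)=1$, then $\log|g|\ge-\lambda M$ on $|z|\le\rho$ outside discs whose radii sum to at most $6e^{3-\lambda}\rho$. Apply this to $g(z)=p(a+z\theta)/p(a)$ for each real unit vector $\theta$, and integrate in polar coordinates. ∎

The last lemma is a form of the argument in [8].

**Lemma 4.** *Let $\mathcal C$ be a closed convex subset of an $m$-dimensional real vector space. Let $(x_\gamma)_{\gamma\in I}$ be $n\ge m$ independent random points of $\mathbb R^d$. Let $\ell_\gamma(p,x)$ be real, jointly continuous, and linear in $p$. Suppose that*

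$$\mathbb P\big(|\ell_\gamma(p,x_\gamma)|\le\delta\big)\le\theta\qquad(p\in\mathcal C,\ \gamma\in I).$$

*Then the probability that some $p\in\mathcal C$ satisfies $|\ell_\gamma(p,x_\gamma)|\le\delta$ for all $\gamma\in I$ is at most $\binom nm\theta^{n-m}$.*

*Proof.* Fix a Euclidean norm and put $A_\gamma=\{p:|\ell_\gamma(p,x_\gamma)|\le\delta\}$. For $J\subset I$, let $\mu_J$ be the least norm of a point of $\mathcal C\cap\bigcap_{\gamma\in J}A_\gamma$, with $\mu_J=\infty$ if this set is empty. As a function of the random points, $\mu_J$ is lower semicontinuous and hence measurable. When it is finite, the minimizer $p_J$ is unique.

Suppose $\mu_I<\infty$. The convex sets $\mathcal C\cap\{\|p\|<\mu_I\}$ and $A_\gamma$, $\gamma\in I$, have empty intersection. By Helly's theorem, some $m+1$ of them have empty intersection. The first set is among these, since the $A_\gamma$ have a common point. Thus $\mu_J=\mu_I$, and so $p_J=p_I$, for some $J$ of size $m$.

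Fix $J$ of size $m$ and condition on $(x_\gamma)_{\gamma\in J}$. This fixes $p_J\in\mathcal C$, if it exists. The event $\mu_J=\mu_I<\infty$ requires $p_J\in A_\gamma$ for all $\gamma\notin J$. By independence, it has conditional probability at most $\theta^{n-m}$. Summing over $J$ finishes the proof. ∎

## 3. Zeros of products on a random set

Let $V_N\subset\mathcal B_\sigma\times\mathcal B_\sigma$ be deterministic finite-dimensional real subspaces, and put

$$\Delta=\limsup_N\frac{\dim V_N}{|Q_N|}.$$

Call a pair $(u_1,u_2)\in\mathcal B_\sigma^2$ *approximable* if there are $(p_1^N,p_2^N)\in V_N$, numbers $W_N\ge0$ and a constant $A$ such that

$$\|p_i^N\|_\infty\le A,\qquad \sup_{Q_N}|u_i-p_i^N|\le Ae^{-W_N},\qquad \sum_N\frac{W_N}N=\infty. \tag{5}$$

Both $A$ and $(W_N)$ may depend on the pair.

**Theorem 5.** *Let $X$ be a random perturbation of $\Gamma$. Almost surely, every approximable pair with $u_1\not\equiv0$ and $u_2\not\equiv0$ satisfies*

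$$D\big(\{\gamma\in\Gamma:u_1(x_\gamma)u_2(x_\gamma)=0\}\big)\le\Delta .$$

*Proof.* Take $R\ge1$ in (3), put $\rho=R+1$, and fix $\beta<\beta_1<\beta_2<1$. Set

$$\Gamma^N=\{\gamma\in\Gamma:B(\gamma,R)\subset Q_N\},\qquad M=(\log N)^2,\qquad\delta=\exp(-N^{\beta_2}).$$

Then $\#\Gamma^N\le CN^d$, and $\Gamma^N$ omits only $O(N^{d-1})$ points of $\Gamma\cap Q_N$.

**Step 1: convex conditions.** A *label* for $\gamma$ is a triple $(i,a,s)$ with

$$i\in\{1,2\},\qquad a\in e^{-2M}\mathbb Z^d\cap B(\gamma,1),\qquad s\in\{\pm1\}.$$

Each $\gamma$ has at most $Ce^{2dM}$ labels. Say that $p=(p_1,p_2)\in V_N$ *obeys* the label if

$$s\,p_i(a)\ge1,\qquad |p_i(a+\zeta)|\le2e^M s\,p_i(a)\quad\text{for all complex }|\zeta|\le6\rho. \tag{6}$$

These conditions define a closed convex subset of $V_N$.

Suppose a fixed $p$ obeys the label. Apply Lemma 3 with $M+1$ in place of $M$ and with $\lambda=N^{\beta_1}$. For large $N$ we have $\delta<e^{-\lambda(M+1)}$, and $x_\gamma$ always lies in $B(a,\rho)$. By (3), for $\gamma\in\Gamma^N$ and large $N$,

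$$\mathbb P\big(|p_i(x_\gamma)|\le\delta\big)\le C\exp\big((\sqrt dN)^\beta-N^{\beta_1}\big)\le\exp(-N^\beta). \tag{7}$$

**Step 2: the exceptional events.** Let $\mathcal E_N$ be the event that there exist

- a set $I\subset\Gamma^N$ with $\#I\ge\dim V_N+N^d/\log N$,
- a label $(i_\gamma,a_\gamma,s_\gamma)$ for each $\gamma\in I$, and
- an element $p\in V_N$ that obeys all these labels and satisfies $|p_{i_\gamma}(x_\gamma)|\le\delta$ for all $\gamma\in I$.

There are at most $\exp(CN^dM)$ choices of $I$ and its labels. For each choice, apply Lemma 4 and (7) to the convex set of elements obeying all the labels. This gives

$$\mathbb P(\mathcal E_N)\le\exp\Big(CN^d(\log N)^2-\frac{N^{d+\beta}}{\log N}\Big).$$

By the Borel–Cantelli lemma, almost surely only finitely many $\mathcal E_N$ occur. Fix such a realization of $X$. The rest of the proof is deterministic.

**Step 3: choice of scales.** Let $(u_1,u_2)$ be approximable, with both functions nonzero. Replacing $W_N$ by $\min(W_N,N)$ preserves (5), so assume $W_N\le N$. By Lemma 1,

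$$\sum_N\frac{N^{\beta_2}+a_{u_1}(N)+a_{u_2}(N)}N<\infty .$$

Since $\sum W_N/N=\infty$, there is a subsequence along which

$$\frac{W_N}{N^{\beta_2}+a_{u_1}(N)+a_{u_2}(N)}\longrightarrow\infty. \tag{8}$$

Consider large $N$ in this subsequence, and write $W=W_N$ and $p_i=p_i^N$.

By Markov's inequality and (8), both $|u_i|$ are at least $e^{-W/3}$ on $Q_N$ outside a set of measure $o(N^d)$. Combine this with (5) and with Lemma 2 for the radius $6\rho+1$. Outside a set of measure $o(N^d)$, every $y\in Q_N$ then satisfies, for both $i=1,2$,

$$|p_i(y)|\ge2e^{-W/2},\qquad \sup_{|\zeta|\le6\rho+1}|p_i(y+\zeta)|\le e^M|p_i(y)|. \tag{9}$$

**Step 4: assigning labels.** Choose $0<r\le1/2$ so that the balls $B(\gamma,r)$ are disjoint. For all but $o(N^d)$ points $\gamma\in\Gamma^N$, the ball $B(\gamma,r)$ contains a point $y$ satisfying (9). Call these $\gamma$ *good*.

For a good $\gamma$, let $a$ be a point of $e^{-2M}\mathbb Z^d$ nearest to $y$. Then $a\in B(\gamma,1)$. Cauchy's estimate and (9) give

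$$|p_i(a)-p_i(y)|\le\sqrt d\,e^{-M}|p_i(y)|\le\tfrac12|p_i(y)|.$$

It follows that $\tilde p=e^{W/2}(p_1,p_2)\in V_N$ obeys the label $(i,a,\operatorname{sgn}p_i(a))$ for both values of $i$.

Let $Z=\{\gamma:u_1(x_\gamma)u_2(x_\gamma)=0\}$. For each good $\gamma\in Z$, choose $i$ with $u_i(x_\gamma)=0$. By (5) and (8),

$$|\tilde p_i(x_\gamma)|\le Ae^{-W/2}\le\delta .$$

Since $\mathcal E_N$ does not occur, $Z$ has fewer than $\dim V_N+N^d/\log N$ good points. Hence $\#(Z\cap Q_N)\le\dim V_N+o(N^d)$ along the subsequence, and $D(Z)\le\Delta$. ∎

## 4. Proof of Theorem A

We need two approximation lemmas. The first uses periodization, as in the classical construction of Levitan polynomials. Write $K^\varepsilon=K+[-\varepsilon,\varepsilon]^d$.

**Lemma 6.** *Let $K$ be compact and $0<\varepsilon<1$. There are subspaces $T_N\subset\mathcal B(K^\varepsilon)$ with*

$$\limsup_N\frac{\dim T_N}{|Q_N|}\le(1+\varepsilon)^d|K^{2\varepsilon}|$$

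*such that every $w\in\mathcal B(K)$ has approximants $p_N\in T_N$ satisfying*

$$\|p_N\|_\infty\le\|w\|_\infty,\qquad \sup_{Q_N}|w-p_N|\le Ce^{-cN}\|w\|_\infty .$$

*Proof.* It suffices to treat large $N$. Put $b=\pi\varepsilon$, $k=\lfloor b\varepsilon N/e\rfloor$, and

$$\kappa(t)=c_k\Big(\frac{\sin(bt/k)}{bt/k}\Big)^{2k},\qquad\int_{\mathbb R}\kappa=1 .$$

The spectrum of $\kappa$ lies in $[-\varepsilon,\varepsilon]$. On $|t|\le1/b$ we have $\kappa/c_k\ge(1-\frac1{6k^2})^{2k}\ge\frac23$, so $c_k\le b$. Consequently,

$$\int_{|t|>\varepsilon N}\kappa\le2b\int_{ek/b}^\infty\Big(\frac k{bt}\Big)^{2k}dt\le 2e^{1-2k}.$$

Let $\ell=2(1+\varepsilon)N$ and $\chi=\mathbf 1_{[-\ell/2,\ell/2]^d}*\kappa^{\otimes d}$. Then $\chi\ge0$, $\sum_{m\in\mathbb Z^d}\chi(x+\ell m)=1$, and $1-\chi\le Ce^{-cN}$ on $Q_N$. Define

$$p_N(x)=\sum_{m\in\mathbb Z^d}(\chi w)(x+\ell m).$$

The series converges locally uniformly. We have $|p_N|\le\|w\|_\infty$ and $|p_N-w|\le2(1-\chi)\|w\|_\infty$, which gives both estimates.

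The integrable function $\chi w$ has spectrum in $K^\varepsilon$. Thus $p_N$ belongs to the space $T_N$ of real trigonometric polynomials with frequencies in $\ell^{-1}\mathbb Z^d\cap K^\varepsilon$. The real dimension of $T_N$ is at most the number of these frequencies. Once $1/\ell\le\varepsilon$, this number is at most $\ell^d|K^{2\varepsilon}|$. ∎

**Lemma 7.** *Let $\varphi\in\mathcal B_\sigma$, $0<\varepsilon<1$ and $\eta=\varepsilon/(e^2\sigma)$. Let $S_N(\varphi)$ be the real span of the partial derivatives of $\varphi$ of order at most $\varepsilon N$. Then $\dim S_N(\varphi)\le(\varepsilon N+1)^d$. For every real $f\in L^1$ there is $p_N\in S_N(\varphi)$ with*

$$\|f*\varphi-p_N\|_\infty\le\|\varphi\|_\infty\big(\|f\|_1e^{-\varepsilon N}+\tau_f(\eta N)\big).$$

*Proof.* The dimension bound is immediate. With $k=\lfloor\varepsilon N\rfloor$, take

$$p_N(x)=\int_{|y|\le\eta N}f(y)\sum_{j=0}^k\frac{(-y\cdot\nabla)^j\varphi(x)}{j!}\,dy .$$

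For $|y|\le\eta N$, the Taylor remainder of $\varphi(x-y)$ is at most

$$\|\varphi\|_\infty\frac{(\sigma\eta N)^{k+1}}{(k+1)!}\le\|\varphi\|_\infty\Big(\frac{e\sigma\eta N}{k+1}\Big)^{k+1}\le\|\varphi\|_\infty e^{-\varepsilon N}.$$

The region $|y|>\eta N$ contributes at most $\|\varphi\|_\infty\tau_f(\eta N)$. ∎

**Proposition 8.** *Let $X$ be a random perturbation of $\Gamma$. Fix $\varphi_1,\varphi_2\in\mathcal B_\sigma$ and a compact, possibly empty, set $K$ with $|K|<D(\Gamma)$. Almost surely, for all real $f_1,f_2$ with $|f_1|+|f_2|\in\mathcal Q$ and all $w\in\mathcal B(K)$,*

$$|f_1*\varphi_1|=|f_2*\varphi_2+w|\ \text{ on }X\quad\Longrightarrow\quad f_2*\varphi_2+w=\pm f_1*\varphi_1 .$$

*Proof.* Enlarge $\sigma$ so that $\mathcal B(K^1)\subset\mathcal B_\sigma$. Since $K$ is compact, we can choose $0<\varepsilon<1$ with

$$2\varepsilon^d+(1+\varepsilon)^d|K^{2\varepsilon}|<D(\Gamma).$$

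Let

$$V_N=\{(p-q,\ p+q):\ p\in S_N(\varphi_1),\ q\in S_N(\varphi_2)+T_N\}.$$

These spaces do not depend on $f_1,f_2,w$, and they satisfy $\Delta<D(\Gamma)$. Fix a realization of $X$ for which Theorem 5 holds.

Put $g_1=f_1*\varphi_1$, $g_2=f_2*\varphi_2+w$ and $\tau=\tau_{f_1}+\tau_{f_2}$. By Lemmas 6 and 7, the pair $(g_1-g_2,g_1+g_2)$ satisfies the first two conditions in (5) with

$$W_N=\min\{cN,\ \log^+(1/\tau(\eta N))\}.$$

Since $\tau$ is nonincreasing, (2) implies $\sum_N N^{-1}\log^+(1/\tau(\eta N))=\infty$. Truncating the terms of a divergent nonnegative series at $c$ preserves divergence. Hence the pair is approximable.

If $|g_1|=|g_2|$ on $X$, then $(g_1-g_2)(g_1+g_2)$ vanishes at every $x_\gamma$. Since $D(\Gamma)>\Delta$, Theorem 5 forces one factor to vanish identically. ∎

We also need the following fact:

$$0\ne f\in\mathcal Q\quad\Longrightarrow\quad\hat f\ne0\ \text{ almost everywhere}. \tag{10}$$

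It follows from a theorem of Beurling [13, Section VII.B]. That theorem says that a finite complex measure $\mu$ on $\mathbb R$ is zero if $\int_1^\infty t^{-2}\log|\mu|((t,\infty))\,dt=-\infty$ and $\hat\mu$ vanishes on a set of positive measure.

Indeed, suppose $\hat f$ vanishes on a set of positive measure, and fix $\xi_0$. By polar coordinates, some line through $\xi_0$ meets this set in positive length. On that line, $\hat f$ is the Fourier transform of a measure on $\mathbb R$ whose tails are bounded by $\tau_f$. Beurling's theorem gives $\hat f(\xi_0)=0$. Since $\xi_0$ was arbitrary, (10) follows.

*Proof of Theorem A(a).* For $s=(s_0,\dots,s_{n-1})\in\{\pm1\}^n$, define a real band-limited function $\psi_n^s$ by

$$\widehat{\psi_n^s}=\hat\psi_n\sum_{m<n}s_m\mathbf 1_{E_m}.$$

For $n=0$ this function is zero. There are countably many pairs $(n,s)$. So almost surely Proposition 8 holds for all of them, with $X=X_n$, $\varphi_1=\psi_n$, $\varphi_2=\psi_n^s$ and $K=K_n$.

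Let $f\in\mathcal Q$ and $h\in L^2$ satisfy (1) for all $n$. We show by induction that $h*\psi_n=s_n\,f*\psi_n$ for some signs $s_n$. Suppose this holds for all $m<n$. Then $\hat h=s_m\hat f$ almost everywhere on $E_m$ for those $m$. Therefore

$$w=h*\psi_n-f*\psi_n^s$$

has Fourier transform $\hat h\hat\psi_n\mathbf 1_{E_n}\in L^1$, and so $w\in\mathcal B(K_n)$. Proposition 8 with $f_1=f_2=f$ gives $h*\psi_n=\pm f*\psi_n$. If $X_n$ is instead a sign-blind lattice, this step is [1, Proposition 2].

Thus $\hat h=s_n\hat f$ almost everywhere on each $\Omega_n$. If $f=0$, then $h=0$. Otherwise (10) gives $s_m=s_n$ whenever $|\Omega_m\cap\Omega_n|>0$. Connectedness now gives $h=\pm f$. ∎

*Proof of Theorem A(b).* Apply Lemma 6 with $K=F_n$, and take $V_N=T_N\times T_N$. For small $\varepsilon$ we have $\Delta<D(\Gamma_n)$. Every pair in $\mathcal B(F_n)^2$ is approximable, with $W_N=cN$. Apply Theorem 5 to $((f-h)*\psi_n,(f+h)*\psi_n)$. ∎

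*Proof of Theorem A(c).* Proposition 8 with $K=\emptyset$ and $\varphi_1=\varphi_2=\psi_n$ gives $(h-sf)*\psi_n=0$ for some sign $s$. The function $h-sf$ lies in $\mathcal Q$, and its Fourier transform vanishes almost everywhere on $\Omega_n$. By (10), $h=sf$. ∎

## 5. Meyer wavelets: proof of Theorem B

### Part (a)

Use the filters $\phi(-x)$ and $2^{j/2}\psi(-2^jx)$, $j\ge0$, in this order. They form a connected bank. The coefficients of $f$ with respect to $\Phi(\alpha,\mathbf t)$ are samples of its filter outputs on random perturbations of $\alpha\mathbb Z$ and $2^{-j}\alpha\mathbb Z$, respectively.

For the low-pass filter, $K=[-\frac23,\frac23]$ has measure $\frac43$, and the sampling density is $1/\alpha$. At scale $j$,

$$K=\{\tfrac23 2^j\le|\xi|\le\tfrac43 2^j\}$$

has measure $\frac432^j$, and the sampling density is $2^j/\alpha$. Every condition of Theorem A(a) therefore reads $\alpha<3/4$. ∎

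### Part (b)

It is known that Meyer wavelets remain a Riesz basis for translation steps sufficiently close to $1$; see Daubechies [9] and Balan [5]. We need the Riesz sequence property down to $3/4$.

**Proposition 9.** *For $3/4<\alpha\le1$, the system $\Phi(\alpha,0)$ is a Riesz sequence.*

*Proof.* For $\alpha=1$ the system is orthonormal. So let $L=1/\alpha\in(1,\frac43)$.

**Upper bound.** For $f\in L^2$, put $g_{-1}(s)=\langle f,\phi(\cdot-s)\rangle$ and $g_j(s)=\langle f,2^{j/2}\psi(2^j\cdot-s)\rangle$. These functions have spectrum in $[-\frac43,\frac43]$. Since $|\hat\phi(\xi)|^2+\sum_{j\ge0}|\hat\psi(2^{-j}\xi)|^2=1$,

$$\sum_j\|g_j\|_2^2=\|f\|_2^2,\qquad\sum_j\|g_j'\|_2^2\le(8\pi/3)^2\|f\|_2^2. \tag{11}$$

The upper Riesz bound follows from the Plancherel–Pólya inequality.

**Setup for the lower bound.** Let $F$ be a finite linear combination of the system, with coefficients $c_{j,k}$. The functions $m_j(y)=\sum_kc_{j,k}e^{-2\pi i\alpha ky}$ are $L$-periodic. For $y\in Y$ and $j\ge0$, put $G_j(y)=2^{j/2}\hat F(2^jy)$. Then

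$$\begin{aligned}
G_0(y)&=e^{i\pi y}\sin\vartheta(y)\,m_0(y)+\cos\vartheta(y)\,m_{-1}(y),\\
G_j(y)&=e^{i\pi y}\sin\vartheta(y)\,m_j(y)+\sqrt2\,e^{2\pi iy}\cos\vartheta(y)\,m_{j-1}(2y)\qquad(j\ge1),
\end{aligned} \tag{12}$$

and

$$\|F\|_2^2=\int_{-1/3}^{1/3}|m_{-1}|^2+\sum_{j\ge0}\int_Y|G_j|^2. \tag{13}$$

Partition the period $(\frac23-L,\frac23]$ into

$$I_1=\{|y|\le\tfrac43-L\},\qquad I_2=\{\tfrac43-L<|y|<L-\tfrac23\},\qquad I_3=[L-\tfrac23,\tfrac23].$$

By Parseval's identity, it suffices to bound $\sum_{j\ge-1}\int|m_j|^2$ over these three sets by $C\|F\|_2^2$.

**The sets $I_1$ and $I_3$.** For $y\in I_3$, both $y$ and $y'=y-L$ lie in $Y$. For $j\ge1$, equations (12) at $y$ and $y'$ form a $2\times2$ system for $m_j(y)$ and $m_{j-1}(2y-L)$. For $j=0$ they form one for $m_0(y)$ and $m_{-1}(y)$.

Up to a factor $1$ or $\sqrt2$, the modulus of the determinant is

$$\big|\sin\vartheta(y)\cos\vartheta(y')-e^{i\pi L}\cos\vartheta(y)\sin\vartheta(y')\big|\ \ge\ \tfrac12\sin\big(\vartheta(y)+\vartheta(y')\big).$$

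The inequality follows by taking the real part, since $-\cos\pi L\ge\frac12$. Because $|y|+|y'|=L\in(\frac23,\frac43)$, we have $0<\vartheta(y)+\vartheta(y')<\pi$. By compactness, the systems are uniformly invertible. As $y$ runs over $I_3$, the point $2y-L$ runs over $I_1$. Hence

$$\sum_{j\ge-1}\int_{I_3}|m_j|^2+\sum_{j\ge0}\int_{I_1}|m_j|^2\le C\|F\|_2^2. \tag{14}$$

**The set $I_2$.** The map $q(z)=(z-L\operatorname{sgn}z)/2$ is a bijection from $I_2$ onto

$$I_2'=\{\tfrac13<|y|<L-\tfrac23\}\subset I_2\cap Y.$$

It satisfies $q'=\frac12$ and $2q(z)\equiv z\pmod L$. On $I_2'$, the function $\cos\vartheta$ is bounded away from zero. Define a positivity-preserving operator on $L^2(I_2)$ by

$$(Um)(z)=2^{-1/2}\tan\vartheta(q(z))\;m(q(z)).$$

Equation (12) at $y=q(z)$ gives

$$|m_{j-1}|\le U|m_j|+C\,|G_j\circ q|\quad\text{on }I_2\qquad(j\ge1). \tag{15}$$

A change of variables shows that

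$$\|U^k\|\le\sup_{z\in I_2}\prod_{i=1}^k\tan\vartheta(q^i(z)).$$

Since $|q(z)|=(L-|z|)/2$, the moduli of the iterates $q^i(z)$ converge uniformly to $L/3\in(\frac13,\frac12)$. At that point $\tan\vartheta(L/3)<\tan\vartheta(\frac12)=1$. Therefore $\sum_k\|U^k\|<\infty$.

As $m_j=0$ for large $j$, iterating (15) gives

$$\|m_j\|_{L^2(I_2)}\le C\sum_{k\ge0}\|U^k\|\,\|G_{j+1+k}\|_{L^2(Y)}\qquad(j\ge0).$$

Young's inequality and (13) yield

$$\sum_{j\ge0}\int_{I_2}|m_j|^2\le C\|F\|_2^2. \tag{16}$$

It remains to bound $m_{-1}$ on $I_1\cup I_2=[-\frac13,\frac13]\cup I_2'$. On $[-\frac13,\frac13]$, use (13). On $I_2'$, use the first line of (12) together with (16). With (14), this proves the lower bound. ∎

Now suppose $\sup|t_{j,k}|\le r<\alpha/2$. The Cauchy–Schwarz inequality and (11) give

$$\sum_{j,k}|g_j(\alpha k+t_{j,k})-g_j(\alpha k)|^2\le r\sum_j\|g_j'\|_2^2\le r(8\pi/3)^2\|f\|_2^2 .$$

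So the coefficient operator changes by $O(\sqrt r)$ in norm. For small $r$, the system $\Phi(\alpha,\mathbf t)$ is still a Riesz sequence. Its coefficient operator then maps real $L^2$ onto real $\ell^2$.

Choose a compactly supported $f$ with at least two nonzero coefficients, and change the sign of exactly one of them. The resulting sequence is the coefficient sequence of some $h\ne\pm f$. This proves Theorem B(b). ∎

## 6. Sharpness: proof of Theorem C

All three examples complete a first filter to a bank in the same way. Suppose $0<b<b'<1$, and suppose $\hat\psi_0$ is smooth and nonzero exactly on $(-b',b')^d$. Choose smooth, even, nonnegative functions $\hat\psi_1$ and $\hat\psi_2$ that are positive exactly on $\{b<|\xi|_\infty<4\}$ and $\{2<|\xi|_\infty<8\}$, respectively. Put $\hat\psi_n(\xi)=\hat\psi_2(2^{2-n}\xi)$ for $n\ge3$.

Then $\sum|\hat\psi_n|^2$ is bounded above and away from zero, and the open sets $\Omega_n$ cover $\mathbb R^d$. So the frame and overlap hypotheses of [1] hold. Every filter with $n\ge1$ annihilates all $L^2$ functions with spectrum in $[-b,b]^d$.

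Let $PW$ be the space of real $L^2$ functions with spectrum in $[-\frac12,\frac12]^d$. Sampling on a translate of $\mathbb Z^d$ is a unitary map $PW\to\ell^2$. By Taylor expansion, moving each point by at most $r$ changes this map by at most $e^{\pi dr}-1$ in norm. For small $r$ it therefore remains bijective.

In what follows, $\eta>0$ is small in terms of $\varepsilon$ and $d$.

**(a)** Take $\Gamma=\mathbb Z^d$, $b=\frac12$ and $b'=\frac12+\eta$. Let $\hat\psi_0$ be even, nonnegative, and equal to $1$ on $[-b,b]^d$. Then $D(\Gamma)/|F_0|=(1+2\eta)^{-d}$.

Let $f(x)=e^{-\pi|x|^2}$. Since $(f*\psi_0)(0)>0$, we have $(f*\psi_0)(x_0)\ne0$ for every sufficiently small perturbation. Choose $u\in PW$ with $u(x_0)=(f*\psi_0)(x_0)$ and $u(x_\gamma)=0$ for $\gamma\ne0$.

Then $h=f-2u$ has the required measurements. We have $h\ne f$ because $u\ne0$, and $h\ne-f$ because $f$ is not band-limited.

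**(b)** Take $\Gamma=\mathbb Z^d\cup(\mathbb Z^d+e_1/2)$, $b=\frac12+\eta$ and $b'=\frac12+2\eta$. Let $\hat\psi_0$ be real, even, and equal to $1$ on $[-b,b]^d$. Then $D(\Gamma)/|F_0|=2(1+4\eta)^{-d}$.

A small perturbation $X$ splits into perturbations $X^1,X^2$ of the two cosets. Choose nonzero $v_i\in PW$ vanishing on $X^i$ except at one point $y^i$.

The classical Paley–Wiener construction [13, Section IV.D] gives nonzero entire functions of arbitrarily small exponential type that are bounded by $e^{-\tilde\omega(|t|)}$ on $\mathbb R$, whenever $\tilde\omega\ge0$ is nondecreasing and $\int_1^\infty\tilde\omega(t)t^{-2}dt<\infty$. Hence there is a real $m\ne0$ with spectrum in $[-\eta,\eta]$ and

$$|m(t)|\le(1+|t|)^{-3}e^{-\omega(\sqrt d\,|t|)}.$$

Put

$$u_i(x)=(x_1-y^i_1)\,v_i(x)\prod_{k=1}^dm(x_k).$$

Each $u_i$ is nonzero, vanishes on $X^i$, has spectrum in $[-b,b]^d$, and satisfies $\tau_{u_i}\le Ce^{-\omega}$. For small $c>0$, the functions $f=c(u_1+u_2)$ and $h=c(u_1-u_2)$ have the required properties.

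**(c)** Take $\Gamma=\mathbb Z^d$, $b=\frac14+\eta$ and $b'=\frac14+2\eta$. Then $D(\Gamma)/|F_0|=2^d(1+8\eta)^{-d}$.

For $a>0$, let $\hat\varphi_a$ be smooth, even, nonnegative, and positive exactly on $(-a,a)$. Define

$$P_a(t)=\Big(1-\frac1t\Big)\sin\Big(\frac{\pi t}2\Big)\varphi_a(t).$$

Its Fourier transform is smooth and supported in $[-\frac14-a,\frac14+a]$. Separating the even and odd parts of $P_a$ gives

$$\operatorname{Re}\hat P_a=-\pi\,\mathbf 1_{[-1/4,1/4]}*\hat\varphi_a .$$

So $\hat P_a$ has no zero in the interior of that interval.

The function $P_a(t)$ vanishes at $1$ and at all nonzero even integers. The function $P_a(1-t)$ vanishes at all the remaining integers. Therefore

$$u(x)=c\prod_{k=1}^dP_\eta(x_k),\qquad v(x)=\prod_{k=1}^dP_{2\eta}(1-x_k)$$

satisfy $uv=0$ on $\mathbb Z^d$. Choose $c>0$ so small that $|\hat u|<|\hat v|$ on $[-b,b]^d$. Then $\hat u+\hat v$ is nonzero exactly on $(-b',b')^d$.

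With $f(x)=e^{-\pi|x|^2}$, define real functions $\psi_0$, $g$ and $h$ by

$$\hat\psi_0=\frac{\hat u+\hat v}{\hat f},\qquad \hat g=\frac{\hat u}{\hat\psi_0},\qquad h=f-2g,$$

where $\hat g=0$ outside $[-b,b]^d$. Then $f*\psi_0=v+u$ and $h*\psi_0=v-u$ have equal moduli on $\mathbb Z^d$, and all the other convolutions agree. Since $g$ is nonzero and band-limited, $h\ne\pm f$. ∎

## References

1. R. Alaifari, I. Daubechies, P. Grohs, G. Thakur, *Reconstructing real-valued functions from unsigned coefficients with respect to wavelet and other frames*, J. Fourier Anal. Appl. 23 (2017); arXiv:1601.07579.
2. R. Alaifari, F. Bartolucci, M. Wellershoff, *Phase retrieval of bandlimited functions for the wavelet transform*, arXiv:2009.05029.
3. R. Alaifari, F. Bartolucci, M. Wellershoff, *Unique wavelet sign retrieval from samples without bandlimiting*, arXiv:2302.08129.
4. R. Alaifari, P. Grohs, *Phase retrieval in the general setting of continuous frames for Banach spaces*, SIAM J. Math. Anal. 49 (2017).
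5. R. Balan, *Stability theorems for Fourier frames and wavelet Riesz bases*, J. Fourier Anal. Appl. 3 (1997), 499–504.
6. R. F. Bass, K. Gröchenig, *Relevant sampling of band-limited functions*, arXiv:1203.0146.
7. S. Bertolini, E. Florit-Simon, L. Liehr, M. A. Taylor, *Universal completeness of exponentials*, arXiv:2609.20805.
8. G. Calafiore, M. C. Campi, *The scenario approach to robust control design*, IEEE Trans. Automat. Control 51 (2006).
9. I. Daubechies, *The wavelet transform, time-frequency localization and signal analysis*, IEEE Trans. Inform. Theory 36 (1990), 961–1005.
10. J. de Dios Pont, J. Greilhuber, L. Liehr, M. A. Taylor, *Phase retrieval from a uniformly discrete point set*, arXiv:2609.28341.
11. H. Führ, M. Getter, *Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces*, arXiv:2512.24169.
12. P. Grohs, L. Liehr, M. Rathmair, *Phase retrieval in Fock space and perturbation of Liouville sets*, arXiv:2308.00385.
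13. P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.
14. H. J. Landau, *A sparse regular sequence of exponentials closed on large sets*, Bull. Amer. Math. Soc. 70 (1964).
15. H. J. Landau, *Necessary density conditions for sampling and interpolation of certain entire functions*, Acta Math. 117 (1967).
16. B. Ya. Levin, *Distribution of Zeros of Entire Functions*, revised edition, American Mathematical Society, 1980.
17. B. Matei, Y. Meyer, *Simple quasicrystals are sets of stable sampling*, Complex Var. Elliptic Equ. 55 (2010).
18. A. Olevskii, A. Ulanovskii, *Universal sampling and interpolation of band-limited signals*, Geom. Funct. Anal. 18 (2008).
19. A. Olevskii, A. Ulanovskii, *On multi-dimensional sampling and interpolation*, arXiv:1304.0648.
20. G. Thakur, *Reconstruction of bandlimited functions from unsigned samples*, J. Fourier Anal. Appl. 17 (2011); arXiv:1007.0198.
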